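\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pl}{{\mathbb P}^1}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bez}{\operatorname{Bez}}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\Box$\par\medskip}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition\/}:}{\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Hahn's inverse problem for difference equations]
{Hahn's inverse problem for difference equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
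\begin{abstract}
We determine the positive measures whose orthogonal polynomials obey linear
difference equations of bounded order with coefficients of bounded degree. On
the uniform, $q$-linear and Wilson lattices they are the measures whose
Stieltjes series solves a difference Riccati equation, for some multiple of
the step. On the Askey--Wilson lattice the same holds outside a degenerate
class, in which there are counterexamples.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a probability measure on $\R$ with infinite support and finite
moments. Its monic orthogonal polynomials $y_n=P_n(x)$ obey a recurrence
\begin{equation}\label{rec}
y_{n+1}=(x-\beta_n)y_n-\gamma_ny_{n-1},\qquad \beta_n\in\R,\quad\gamma_n>0,
\end{equation}
where $P_{-1}=0$ and we set $\gamma_0=1$. The subject of this paper is the
existence of equations
\begin{equation}\label{eq}
\sum_{i=0}^r a_{n,i}(z)\,P_n\bigl(x(\sigma^iz)\bigr)=0
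\end{equation}
in the other variable. Here $x(z)=\kappa X(z)+\kappa_0$, with complex
constants $\kappa\ne0$ and $\kappa_0$, and $(X,\sigma)$ is one of the four
lattices of the Askey scheme:
\[
\begin{array}{lll}
\text{uniform:}&X=z,&\sigma z=z+1,\\
\text{$q$-linear:}&X=z,&\sigma z=qz,\\
\text{Wilson:}&X=z^2,&\sigma z=z+1,\\
\text{Askey--Wilson:}\quad&X=z+z^{-1},\quad&\sigma z=qz.
\end{array}
\]
The number $q\in\C^\times$ is not a root of unity. We say that $\mu$
\emph{admits equations of order $r$} if \eqref{eq} holds for every large $n$,
with polynomials $a_{n,0},\dots,a_{n,r}$, not all zero, whose degrees are
bounded independently of $n$. Nothing else is assumed about the dependence on
$n$. In particular the $P_n$ need not be eigenfunctions of one operator.

The known examples come from Riccati equations. Let
$S(x)=\sum_{i\ge0}x^{-i-1}\int t^i\,d\mu(t)$ be the formal Stieltjes series.
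For a positive integer $d$ put $x_\pm=x(\sigma^{\pm d/2}z)$ and
$S_\pm=S(x_\pm)\in\C((z^{-1}))$, a square root of $q$ being fixed. We call
$\mu$ a \emph{Laguerre--Hahn measure of step $d$} if
\begin{equation}\label{ric}
p_0(x)\,\frac{S_+-S_-}{x_+-x_-}=p_1(x)S_+S_-+p_2(x)(S_++S_-)+p_3(x)
\end{equation}
for some complex polynomials $p_i$, not all zero. This class was introduced by
Magnus, in \cite{M1} for the derivative and in \cite{M2} for divided
differences. Its orthogonal polynomials satisfy equations of order four in
$\sigma^d$, see \cite{B}, \cite{MMRR}.

The inverse problem goes back to Hahn \cite{H1}, \cite{H2}, \cite{H3}. He asked
which orthogonal polynomials satisfy linear equations of fixed order and
complexity, and arrived at the orders two and four; see the account in
\cite{M4}. Magnus \cite{M1} conjectured that a differential equation of order
four forces a Riccati equation for $S$, and this is listed as open in
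\cite{KR}. On lattices, Branquinho and Rebocho \cite{BR} showed that the
Riccati equation is equivalent to first order relations of a prescribed form
for the $P_n$ and their associated polynomials. We know of no result that
deduces \eqref{ric} from general equations \eqref{eq} of order four or more.

We solve the inverse problem for difference equations of every order.

\begin{thm}\label{t1}
On the uniform, $q$-linear or Wilson lattice, a measure that admits equations
of order $r$ is a Laguerre--Hahn measure of some step $d\le r/2$.
\end{thm}

The bound on $d$ is attained, see the remarks at the end of the paper.

\begin{corollary}\label{c1}
On these lattices the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ admits equations of some order.
\item[(ii)] $\mu$ is a Laguerre--Hahn measure of some step.
\item[(iii)] $\mu$ admits equations of order four with respect to some power
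of $\sigma$.
\end{enumerate}
\end{corollary}

The Askey--Wilson lattice differs from the others because the Chebyshev
recurrence has the solution $y_n=z^n$. Call $\mu$ \emph{degenerate} if there is
a constant $B$ with the following property: there are arbitrarily long
intervals of indices on which \eqref{rec} has a nonzero solution in $\C(z)$
whose ratios $y_n/y_{n-1}$ all have degree at most $B$. This is an exact
algebraic condition on segments of the recurrence, not an asymptotic one.

\begin{thm}\label{t2}
\
\begin{enumerate}
\item[(i)] Theorem \ref{t1} and Corollary \ref{c1} hold on the Askey--Wilson
lattice for nondegenerate measures.
\item[(ii)] Let $x=z+z^{-1}$ and $|q|\ne1$. There is a measure on $[-2,2]$
which admits equations of order six and is not a Laguerre--Hahn measure of any
step.
\end{enumerate}
\end{thm}

The proof has two parts. In Section \ref{swin} we show that if \eqref{ric}
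fails, then the recurrence contains arbitrarily many consecutive long segments,
each with a Riccati structure of its own, such that neighboring structures do
not match. In Section \ref{sgal} we bound the number of such segments by
$4r+4$. To do so we let the powers $g^t$ of a unipotent element of a difference
Galois group act on $P_n$. The result is a polynomial in $t$ of degree less
than $r$, whereas the mismatches force the degree to grow.

\section{Nonstandard notation}
A single polynomial is of course fixed by every Galois group over $\C(z)$. To
obtain a useful group we separate bounded from unbounded degrees by passing to
an ultrapower, as in \cite{DS}.

Fix a nonprincipal ultrafilter on $\N$. Let ${}^*\N$, $\bR$, $\bC$ and $K$ be
the ultrapowers of $\N$, $\R$, $\C$ and $\C(z)$. The field $\bC$ is
algebraically closed. It is the fixed field in $K$ of every $\sigma^m$,
$m\ge1$. Put
\[
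k=\bC(z)\subset K,\qquad \hat k=\bC((z^{-1})).
\]
Thus $k$ is represented by sequences of rational functions of bounded degree.

From now on the indices $a,b,c,n$ range over ${}^*\N$, while $d,j,m,s,B$ are
ordinary integers. An index is \emph{infinite} if it is not in $\N$, and
$a\ll b$ means that $b-a$ is positive and infinite. Besides the transfer of
first order statements, we use three standard facts \cite{G}. A nonempty
internal subset of ${}^*\N$ has a least element. An internal subset containing
infinitely many ordinary integers contains an infinite index (overspill).
Countably many infinite indices have an infinite lower bound.

For a nonzero matrix or vector $Z$ over $K$ and $p\in\Pl(\bC)$, let $\deg_pZ$
be the largest order of pole at $p$ of an entry, zeros counting negatively. We
set
\[
\deg=\deg_\infty,\qquad \hgt Z=\sum_p\max(0,\deg_pZ).
\]
The entries of $Z$ lie in $k$ if and only if the \emph{height} $\hgt Z$ is
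finite. For $0\ne v\in K^2$, the sum $\sum_p\deg_pv\ge0$ is the degree of the
map $(v_1:v_2)$. We call it the degree of the line through $v$.

If $\deg f$ is bounded above by an ordinary integer, we define $\hat f\in\hat k$
by keeping the terms with ordinary exponents in the expansion of $f$ at
$\infty$. This \emph{reduction} is a ring homomorphism commuting with $\sigma$.
We have $\hat f=0$ exactly when $\deg f$ is less than every ordinary integer.

On the Wilson and Askey--Wilson lattices let $\iota$ be the involution
$z\mapsto-z$, respectively $z\mapsto z^{-1}$. It fixes $x$, and
$\iota\sigma\iota=\sigma^{-1}$. Finally let $e=\deg x$. When $\sigma z=qz$ we
shall at one point replace $z$ by one of its roots. For this reason we allow
$X=z^e$ and $X=z^e+z^{-e}$ in these cases in Lemmas \ref{lline}--\ref{lfold}.

\section{Tails and connections}
For a solution of \eqref{rec} write $Y_n=(y_n,y_{n-1})^{\mathsf T}$, and define
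the transfer matrices by $Y_n=T_{n,c}Y_c$. They are polynomial in $x$ and have
constant determinant. Multiplication by $\sigma^d(T_{n,c})^{\pm1}$ therefore
changes $\deg_p$ only at the poles of $x$.

Given $a<b$, let $Y^-$, $Y^+$ be the solutions with $Y^-_a=(1,0)^{\mathsf T}$
and $Y^+_b=(0,1)^{\mathsf T}$. For $a\le n\le b$ the matrix
\[
H_n=\bigl(x^{a-n}Y_n^-,\ x^{n-b}Y_n^+\bigr)
\]
is polynomial in $1/x$, and its value at $x=\infty$ is diagonal and
invertible. We have
\begin{equation}\label{diag}
T_{n,c}=H_n\begin{pmatrix}x^{n-c}&0\\0&x^{c-n}\end{pmatrix}H_c^{-1},
\qquad a\le c,n\le b .
\end{equation}

\begin{definition}
Let $a\ll b$. The \emph{tails} $u_+(a),u_-(b)\in\Pl(\hat k)$ are the lines
spanned by the reductions of the second column of $H_a$ and of the first
column of $H_b$.
\end{definition}

These are the lines given by the formal continued fractions
\[
\frac{y_a}{y_{a-1}}=
\cfrac{\gamma_a}{x-\beta_a-\cfrac{\gamma_{a+1}}{x-\cdots}}\ ,\qquad
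\frac{y_{b-1}}{y_b}=
\cfrac{1}{x-\beta_{b-1}-\cfrac{\gamma_{b-1}}{x-\cdots}}\ .
\]
Hence each is independent of the other endpoint and is defined over
$\bR((x^{-1}))$. The two tails at an infinite index are distinct, and $u_+(0)$
is spanned by $(S,1)^{\mathsf T}$.

\begin{lemma}\label{ltail}
On the first three lattices, and on the Askey--Wilson lattice if $\mu$ is
nondegenerate, no tail belongs to $\Pl(k)$.
\end{lemma}
\begin{prf}
Suppose that $v\in k^2$ spans $u_\pm(c)$, and put $v_j=T_{c\pm j,c}v$. By
\eqref{diag}, $\deg v_j=\deg v-ej$ for all $j\in\N$. If $\infty$ is the only
pole of $x$, then $\sum_p\deg_pv_j<0$ for large $j$, which is impossible. On
the Askey--Wilson lattice $\deg_0v_j\le\deg_0v+ej$, so the line through $v_j$
has degree at most that of the line through $v$. By transfer, $\mu$ is
degenerate.
\end{prf}

Until the end of Section \ref{sgal} we assume that no tail belongs to
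$\Pl(k)$. This property survives the replacement of $z$ by $z^{1/m}$, since
$\bC(z^{1/m})\cap\hat k=k$.

\begin{lemma}\label{lline}
If $a\ll b$, then $T_{b,a}$ maps no element of $\Pl(k)$ into $\Pl(k)$.
\end{lemma}
\begin{prf}
Let $0\ne v\in k^2$. As $v$ does not span $u_+(a)$, formula \eqref{diag} shows
that $\deg T_{b,a}v-e(b-a)$ is finite. On the Askey--Wilson lattice the same
applies to $\deg_0T_{b,a}v=\deg T_{b,a}\iota(v)$. So the line through
$T_{b,a}v$ has infinite degree.
\end{prf}

\begin{definition}
A \emph{connection} of step $d\ge1$ is a family of matrices
\[
A_n=\sigma^d(T_{n,c})\,A_c\,T_{n,c}^{-1},\qquad n\in{}^*\N,
\]
with $A_c\in GL_2(k)$ for some $c$. It is \emph{bounded} at $n$ if
$A_n\in GL_2(k)$. In that case a line $u\in\Pl(\hat k)$ is \emph{invariant} at
$n$ if $A_nu=\sigma^du$. A \emph{window} is an interval $[a,b]$, $a\ll b$,
together with a connection bounded at $a$ and at $b$.
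\end{definition}

Boundedness is unaffected by a finite change of $n$. The iterate
$\sigma^{(j-1)d}(A_n)\cdots\sigma^d(A_n)A_n$ is a connection of step $jd$. When
$\iota$ is defined, $A_n^\dagger=\sigma^d(\iota A_n)^{-1}$ is a connection of
step $d$, bounded where $A$ is. We call $A$ \emph{symmetric} if $A^\dagger=fA$
with $f\in k$. On the other two lattices every connection is called symmetric.

\begin{lemma}\label{lconn}
Let $A$ be a connection of step $d$.
\begin{enumerate}
\item[(i)] $\hgt A_n$ is a convex function of $n$.
\item[(ii)] If $[a,b]$ is a window for $A$, then $u_+(a)$ and $u_-(b)$ are
invariant.
\item[(iii)] An invariant tail is fixed by no nonscalar element of $GL_2(k)$.
\item[(iv)] The connection of a window is symmetric.
\item[(v)] If $A$ is symmetric and bounded at $c$, and $u_\pm(c)$ is invariant,
then $\hgt A_{c\pm j}$, $j\in\N$, has a finite bound independent of $j$.
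\end{enumerate}
\end{lemma}
\begin{prf}
On an interval $[a,b]$ put $\tilde A_n=\sigma^d(H_n)^{-1}A_nH_n$. At a pole of
$x$ the matrices $A_n$ and $\tilde A_n$ have the same $\deg_p$. By
\eqref{diag}, the passage from $n$ to $n+1$ multiplies the $(1,2)$ entry of
$\tilde A_n$ by $x\,\sigma^dx$, the $(2,1)$ entry by the inverse of this
function, and the diagonal entries by $(\sigma^dx/x)^{\pm1}$. Thus $\deg_pA_n$
is a maximum of linear functions of $n$, which gives (i).

On a window, the $(1,2)$ entry of $\tilde A_a$ and the $(2,1)$ entry of
$\tilde A_b$ must have zero reduction. This is (ii).

For (iii), let $w\in\hat k\setminus k$ be the affine coordinate of the tail. If
a nonscalar matrix fixes it, then $k(w)$ is a quadratic extension of $k$. By
invariance it is stable under $\sigma^d$. Its branch points form a finite
$\sigma^d$-stable set, and so lie in $\{0,\infty\}$. But $\infty$ is not a
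branch point, because $w\in\hat k$, and a double cover of the line has at least
two.

Statement (iv) follows, since $A_a^{-1}A_a^\dagger$ fixes $u_+(a)$ by (ii).

In (v), use an interval of infinite length with endpoint $c$. The entry of
$\tilde A_c$ whose degree grows with $j$ has zero reduction. Therefore
$\deg A_{c\pm j}\le\deg A_c$ for $j\in\N$. On the Askey--Wilson lattice we must
also bound $\deg_0$. Since $\det A_n$ is independent of $n$, symmetry implies
that $\deg_0A_n-\deg A_n$ is independent of $n$, and this gives the bound.
\end{prf}

\begin{lemma}\label{lrigid}
At one of its two endpoints at least, the connection of a window has at most
two invariant lines.
\end{lemma}
\begin{prf}
Suppose that there are three at $a$ and three at $b$. For $c=a,b$, a change of
basis over $\hat k$ moving them to $0,1,\infty$ makes $A_c$ scalar. Truncating
it, we find $Q_c\in GL_2(k)$ and $f_c\in k^\times$ with
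\[
\sigma^d(Q_c)^{-1}A_cQ_c=f_c\,(1+O(z^{-2})).
\]
The matrix $T=Q_b^{-1}T_{b,a}Q_a$ then satisfies
\[
\sigma^dT=\frac{f_b}{f_a}\,(1+O(z^{-2}))\,T\,(1+O(z^{-2})).
\]
Let $y$ be an entry of $T$ of largest degree and put $h=y^2/\det T$. We obtain
$\sigma^dh/h=1+O(z^{-2})$. On the other hand $\nu=\deg h$ differs from
$2e(b-a)$ by a finite amount, so $\nu\ne0$. According to the lattice,
$\sigma^dh/h$ equals $1+d\nu/z+O(z^{-2})$ or $q^{d\nu}+O(z^{-1})$. Both are
contradictions.
\end{prf}

The next lemma is the place where $\gamma_n>0$ is needed. It excludes the
mirror symmetry which occurs in folded continued fractions \cite{PS}.

\begin{lemma}\label{lfold}
If $c$ is infinite, no $\Theta\in SL_2(\bR(x))$ maps $u_-(c)$ to $u_+(c)$.
\end{lemma}
\begin{prf}
Suppose that $\Theta$ does, and put $\Pi_j=T_{c+j,c}\,\Theta\,T_{c,c-j}$. Take
$a\ll c\ll b$ and apply \eqref{diag} on $[c,b]$ and on $[a,c]$, with matrices
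$H_n$ and $H'_n$ respectively. The $(1,1)$ entry of $H_c^{-1}\Theta H'_c$ has
zero reduction, and it is the only entry that gets multiplied by a positive
power of $x$. So the pole of $\Pi_j$ at $x=\infty$ has order bounded
independently of $j\in\N$. Its other poles are those of $\Theta$.

For $Y\in\bR(x)^2$ consider the Bezoutian
\[
\Bez Y=\frac{\det\bigl(Y(x),Y(x')\bigr)}{x-x'} .
\]
It is a symmetric tensor in $\bR(x)\otimes_\bR\bR(x)$, and so has a rank and a
positive index. By what we just proved, the rank of
$\Bez\bigl(\Pi_j(1,0)^{\mathsf T}\bigr)$ is bounded independently of $j$.

For a solution of \eqref{rec} we have the Christoffel--Darboux identity
\[
\Bez Y_{n+1}=y_n\otimes y_n+\gamma_n\Bez Y_n .
\]
Starting from $(1,0)^{\mathsf T}$ at $c-j$, we reach at $c$ a vector whose
Bezoutian has positive index $j$. Let $J$ be the matrix of the bilinear form
$\det$. As $\det\Theta=1$, the entries of
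$(\Theta(x)^{\mathsf T}J\Theta(x')-J)/(x-x')$ lie in $\bR(x)\otimes\bR(x)$.
Hence multiplication by $\Theta$ changes a Bezoutian by a tensor whose rank is
bounded in terms of $\Theta$ alone. The last $j$ steps do not lower the
positive index. Thus the positive index of
$\Bez\bigl(\Pi_j(1,0)^{\mathsf T}\bigr)$ tends to infinity with $j$, a
contradiction.
\end{prf}

\section{Windows produced by difference equations}\label{swin}
Suppose now that $\mu$ admits equations of order $r$, and let
$Y_n=(P_n,P_{n-1})^{\mathsf T}$. Denote by $M_c\subset K$ the $k$-span of the
components of the vectors $\sigma^iY_c$, $i\in\Z$, and by $\rho(c)$ its
dimension. The space $M_c$ is unaffected by a finite change of $c$. For finite
$c$ it equals $k$.

\begin{lemma}\label{lrank}
If $c$ is infinite, then $2\le\rho(c)\le r$.
\end{lemma}
\begin{prf}
The polynomials $P_c$ and $P_{c-1}$ are coprime and of infinite degree, so they
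are independent over $k$. By \eqref{eq}, each $P_{c+j}$ generates a
$k[\sigma^{\pm1}]$-module of dimension at most $r$. In particular $M_c$ has
finite dimension. We show that some $P_{c+j}$ generates it.

Otherwise, for each $j\in\N$ there is a nonzero homomorphism $\phi_j$ from
$M_c$ to a simple module, with $\phi_j(P_{c+j})=0$. Up to isomorphism only
finitely many simple modules occur, and the homomorphisms to each form a finite
dimensional $\bC$-space. Fix bases of these modules, and choose a coordinate
function $\lambda_j$ such that $v_j=\lambda_j\phi_j(Y_c)\ne0$. The vectors
$v_j$ lie in a finite dimensional $\bC$-subspace of $k^2$, so their heights are
bounded. But $v_j$ is the initial value at $c$ of a solution of \eqref{rec}
with $y_{c+j}=0$. The line through it therefore has degree $ej$, a
contradiction.
\end{prf}

We say that $c$ has a \emph{right window} if there is a window $[c,b]$ of step
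at most $r/2$. Left windows are defined likewise.

\begin{lemma}\label{ljump}
If $c$ has no right window, there is a $c'\gg c$ such that $\rho(n)>\rho(c)$
for $c\ll n\le c'$. If $c$ is infinite and has no left window, there is an
infinite $c'\ll c$ such that $\rho(n)>\rho(c)$ for $c'\le n\ll c$.
\end{lemma}
\begin{prf}
The two statements have the same proof, and we give it for the first. For
finite $c$ it follows from Lemma \ref{lrank}. Let $c$ be infinite and
$\rho=\rho(c)$. For $B\in\N$ let $I_B$ be the internal set of those $n$ for
which
\[
Y_n=Dv,\qquad\sigma v=Ev,
\]
for some $v\in K^\rho$ and some matrices $D$, $E$ of height at most $B$, with
$E$ invertible. Then $\rho(n)\le\rho$ if and only if $n$ lies in some $I_B$.

We claim that $I_B$ contains $c+j$ for only finitely many $j\in\N$. Granting
this, the next element of $I_B$, if there is one, is $\gg c$. Any $c'\gg c$
below these countably many elements has the required property.

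Suppose that the claim fails for some $B$. Let $m$ be minimal such that there
is a nontrivial relation
\begin{equation}\label{rel}
\xi_0Y_n+\xi_1\sigma Y_n+\dots+\xi_m\sigma^mY_n=0
\end{equation}
with row vectors $\xi_i$ over $k$, where $n=c+j$. Relations at $n$ correspond
to relations at $c$ by $\xi_i\mapsto\xi_i\,\sigma^i(T_{n,c})$, so $m$ does not
depend on $j$. We have $1\le m\le\rho/2\le r/2$. By minimality, $\xi_0\ne0$ and
$\xi_m\ne0$ in every nontrivial relation. The space of relations thus has
dimension one or two. If $n\in I_B$, the components of $v$ form a basis of
$M_c$, and \eqref{rel} becomes a linear system whose coefficients have height
bounded in terms of $B$ and $r$.

If the dimension is one, the lines $\ker\xi_0$ are carried to each other by the
transfer matrices, and they have uniformly bounded degree for infinitely many
$j\in\N$. By overspill this contradicts Lemma \ref{lline}.

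If the dimension is two, there is a unique $A_n\in GL_2(k)$ such that
$\xi_0=\xi_mA_n$ for all relations. Then
$A_n=\sigma^m(T_{n,c})A_cT_{n,c}^{-1}$, and $\hgt A_{c+j}$ is uniformly bounded
for infinitely many $j\in\N$. By overspill $c$ has a right window of step $m$,
contrary to the hypothesis.
\end{prf}

\begin{definition}
A \emph{chain} of length $s$ consists of infinite indices
$c_0\ll\dots\ll c_s$ and windows $[c_{i-1},c_i]$, $1\le i\le s$, with the
following property. At each $c_i$, $0<i<s$, at least one of the two adjacent
connections does not leave both tails invariant.
\end{definition}

\begin{proposition}\label{pchain}
If $0$ has no right window, there are chains of every length.
\end{proposition}
\begin{prf}
Call an index \emph{bad} if it has no right window, or if it is infinite and
has no left window. Choose a bad index $c$ with $\rho(c)$ maximal.

Suppose that $c$ has no right window. With $c'$ as in Lemma \ref{ljump}, no $n$
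with $c\ll n\le c'$ is bad. Let $b$ be such an index, and let $A$ be the
connection of a left window at $b$. Choose $B\in\N$ bounding $\hgt A_n$ at both
ends of this window, and let $a$ be the least index with $\hgt A_a\le B$. Then
$a\ll b$, and by convexity $A$ is bounded throughout $[a,b]$. As $c$ has no
right window, it follows that $c\ll a$. Since $\hgt A_{a-1}>\hgt A_a$,
convexity also gives $\hgt A_{a-j}\ge j$. By Lemma \ref{lconn} (iv) and (v),
$u_-(a)$ is not invariant. We may now repeat the construction with $a$ in
place of $b$, as often as we wish.

If instead $c$ is infinite and has no left window, we start at the index
$c'\ll c$ of Lemma \ref{ljump} and move to the right. Each window is extended
to the largest $n\le c$ with $\hgt A_n\le B$, and the argument is the same.
\end{prf}

\section{The Galois group}\label{sgal}
We keep the hypotheses of the preceding section.

\begin{thm}\label{tchain}
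Every chain has length at most $4r+4$.
\end{thm}

We use two facts from the Galois theory of difference equations
\cite[Chapter 1]{vdPS}. Both concern a system $\tau\Psi=E\Psi$, with $E$
invertible, over a field of characteristic zero with an automorphism $\tau$
whose field of constants $\bC$ is algebraically closed.
\begin{enumerate}
\item[(a)] After $\tau$ is replaced by a suitable power, and the system by its
iterate, there is a difference field extension with constants $\bC$ which
contains a fundamental matrix. (Take the field of fractions of one component of
the Picard--Vessiot ring.)
\item[(b)] Let $L$ be a difference field with constants $\bC$, generated over
the base field by the entries of a fundamental matrix $\Psi$. The automorphisms
of $L$ over the base field that commute with $\tau$ form a linear algebraic
group over $\bC$, through $g(\Psi)=\Psi R(g)$. Its fixed field is the base
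field.
\end{enumerate}

Fix a chain of length $s$. Let $m$ be a common multiple of its steps, put
$\tau=\sigma^m$, and replace each connection by its iterate of step $m$. The
matrix of one of these iterates at an endpoint of its window is called an
\emph{end}. There are two ends at each $c_i$, $0<i<s$. By Lemma \ref{lconn}
(ii), an end leaves invariant the tail on the side of its window, which we call
its \emph{own} tail.

\begin{lemma}\label{lbreak}
If the two ends at $c_i$ are proportional, they have at least three invariant
lines.
\end{lemma}
\begin{prf}
Both tails at $c_i$ are invariant lines of these ends. Let $A$ be one of the
two original connections, and $d$ its step. The bijection
$u\mapsto\sigma^{-d}(A_{c_i}u)$ of $\Pl(\hat k)$ permutes the fixed points of
its $(m/d)$-th power, which are the invariant lines of the ends. It fixes one
tail. If there were only two such lines, it would fix both. This would hold for
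each of the two connections, contrary to the definition of a chain.
\end{prf}

Consider the direct sum of the systems $\tau\psi=A\psi$, where $A$ runs over
the ends, and of the systems satisfied by bases of
$M_{c_0},\dots,M_{c_s}$. Apply (a) over $K$, enlarging $m$ if necessary. Let
$L$ be the subfield generated \emph{over $k$} by a block diagonal fundamental
matrix. By (b) it has a Galois group over $k$. Let $G$ be the identity
component.

The fixed field of $G$ is a finite $\tau$-stable extension of $k$, and so is
branched only over fixed points of $\tau$. It is therefore $k$ if
$\sigma z=z+1$, and $\bC(z^{1/j})$ for some $j$ if $\sigma z=qz$. In the second
case $\tau$ multiplies $z^{1/j}$ by a $j$-th root of $q^m$. We take $z^{1/j}$
as the new variable, enlarge $k$, $\hat k$ and $K$ accordingly, and apply
Lemmas \ref{lline}--\ref{lfold} with $\tau$ in the role of $\sigma$. The
conclusion of Lemma \ref{lbreak} remains true. Thus in all cases we may assume
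that $L^G=k$.

The components of $Y_{c_i}$ lie in $L$, since a basis of $M_{c_i}$ is a
solution of one of our systems. The entries of $T_i=T_{c_i,c_{i-1}}$ lie in $L$
as well, since $T_i$ maps a fundamental matrix of one end of the $i$-th window
to a fundamental matrix of the other.

Let $\U$ be the variety of unipotent elements of $G$. It is irreducible, being
the union of the conjugates of a maximal connected unipotent subgroup. If $A$
is an end with fundamental matrix $\Psi$ and $g\in\U$, then
\begin{equation}\label{unip}
g^t(\Psi)=\bigl(1+tN_A(g)\bigr)\Psi,\qquad t\in\Z,
\end{equation}
where $N_A(g)=\Psi(R(g)-1)\Psi^{-1}$ is a nilpotent matrix over $L$. It does
not depend on the choice of $\Psi$, and
\begin{equation}\label{conj}
N_A(hgh^{-1})=h\bigl(N_A(g)\bigr),\qquad h\in G.
\end{equation}
A line of solutions preserved by $G$ defines an invariant line in $\Pl(k)$.
According to the image of $G$ in $PGL_2(\bC)$, an end is therefore of one of
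three types.
\begin{enumerate}
\item[1.] \emph{Toral}: the image is a torus, possibly trivial. Then $N_A=0$,
and $A$ has at least two invariant lines in $\Pl(k)$.
\item[2.] \emph{Triangular}: the image is solvable and not a torus. Then $N_A$
is not identically zero. Where it is nonzero, its kernel is one fixed invariant
line in $\Pl(k)$.
\item[3.] \emph{Full}: the image is $PGL_2(\bC)$. Then $N_A$ is not identically
zero. If $N_A(g)\ne0$, the kernels of the matrices \eqref{conj} run over all
lines spanned by solutions.
\end{enumerate}

\begin{lemma}\label{lfar}
Let $A$, $A'$ be nontoral ends at different points $c$, $c'$ of the chain, and
$T=T_{c',c}$. For $g$ in a dense open subset of $\U$, the matrices $N_A(g)$ and
$N_{A'}(g)$ are nonzero and $T\ker N_A(g)\ne\ker N_{A'}(g)$.
\end{lemma}
\begin{prf}
The condition reads $\tr\bigl(TN_A(g)T^{-1}N_{A'}(g)\bigr)\ne0$, so it is open.
Suppose that it never holds. Then $T\ker N_A(g)=\ker N_{A'}(g)$ on the set
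where both matrices are nonzero. This set is nonempty and stable under
conjugation, so the two ends have the same type. By Lemma \ref{lline} they are
not triangular. If they are full, \eqref{conj} shows that for $h\in G$ the
matrices $T$ and $h(T)$ agree on infinitely many lines. They are then
proportional. Hence $T$ is proportional to a matrix over $k$, again contrary to
Lemma \ref{lline}.
\end{prf}

\begin{lemma}\label{lnear}
Let $A$, $A'$ be the two ends at $c_i$, and suppose that $A$ has at most two
invariant lines. Then $N_A(g)\ne N_{A'}(g)$ for $g$ in a dense open subset of
$\U$.
\end{lemma}
\begin{prf}
Suppose that $N_A=N_{A'}$ on $\U$. The own tail of $A$ is not in $\Pl(k)$, so
$A$ is not toral. The two ends have the same type. If they are full, the two
systems have infinitely many common lines of solutions. These lines are fixed
by $A^{-1}A'$, which is thus scalar. This contradicts Lemma \ref{lbreak}.

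So both ends are triangular, with the same invariant line $\ell\in\Pl(k)$. In
an affine coordinate over $k$ with $\ell=\infty$, the two systems induce
equations
\[
\tau w=\alpha w+\eta,\qquad\tau w'=\alpha'w'+\eta'.
\]
Choose solutions $w,w'\in L$. By assumption $g(w)-w=g(w')-w'$ for $g\in\U$. For
some $g$ this is a nonzero solution $f$ of both homogeneous equations, whence
$\alpha=\alpha'$. The group $G$ acts algebraically on the affine line
$w'-w+\bC f$ of solutions of
\[
\tau\delta=\alpha\delta+\eta'-\eta,
\]
and its unipotent elements act trivially. It therefore acts through a torus,
and has a fixed point $\delta\in k$. Translation by $\delta$ is a unipotent
matrix $\Theta\in SL_2(k)$ such that
\begin{equation}\label{shear}
A'\ \text{ is proportional to }\ \tau(\Theta)A\Theta^{-1}.
\end{equation}

Let $u$, $u'$ be the own tails of $A$, $A'$. The only invariant lines of $A$
are $\ell$ and $u$, and $u'\notin\Pl(k)$. Hence every $\Theta\in GL_2(k)$
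obeying \eqref{shear} maps $u$ to $u'$. By Lemma \ref{lconn} (iii), our
$\Theta$ is the only unipotent matrix over $k$ that maps $u$ to $u'$.

We use this uniqueness three times. First, the substitutions
$z\mapsto\zeta z$, $\zeta^e=1$, act on $\hat k$ and fix the tails. So they fix
$\Theta$. Second, on the Askey--Wilson lattice, apply $\tau\iota$ to
\eqref{shear} and take inverses. As $A$ and $A'$ are symmetric, $\iota\Theta$
also obeys \eqref{shear}, and so $\iota\Theta=\Theta$. On every lattice we now
have $\Theta\in SL_2(\bC(x))$. Third, complex conjugation of the coefficients
acts on $\bC((x^{-1}))$ and fixes the tails. Thus $\Theta\in SL_2(\bR(x))$, and
$\Theta$ or $\Theta^{-1}$ contradicts Lemma \ref{lfold}.
\end{prf}

The last ingredient is the familiar argument behind the normal form for
$2\times2$ polynomial matrices, cf.\ \cite{N}.

\begin{lemma}\label{lword}
Let $N_1,\dots,N_p$ be nonzero nilpotent $2\times2$ matrices over $L$, with
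$\ker N_i\ne\ker N_{i+1}$. Let $0\ne V_0\in L[t]^2$ and
$V_i=(1+tN_i)V_{i-1}$. Then $V_0$ or $V_p$ has degree at least
$\lfloor p/2\rfloor$ in $t$.
\end{lemma}
\begin{prf}
We may assume $p\ge2$. Put $i=\lfloor p/2\rfloor$. Suppose that the leading
coefficient of $V_i$ is not in $\ker N_{i+1}$. Then the next step raises the
degree by one. The new leading coefficient lies in
$\operatorname{im}N_{i+1}=\ker N_{i+1}$, hence not in $\ker N_{i+2}$, and so
the degree rises at every later step. In the opposite case the leading
coefficient of $V_i$ is not in $\ker N_i$, and the same reasoning applies to
$V_{i-1}=(1-tN_i)V_i,\ \dots,\ V_0$.
\end{prf}

Theorem \ref{tchain} now follows. As $\U$ is irreducible, there is a $g\in\U$
at which $N_A\ne0$ for all nontoral ends and the conclusions of Lemmas
\ref{lfar} and \ref{lnear} hold wherever they apply. Write $N_i^-$ and $N_i^+$
for the matrices $N_A(g)$ of the ends at $c_i$ belonging to the windows on the
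left and on the right. By \eqref{unip},
\[
g^t(T_i)=(1+tN_i^-)\,T_i\,(1-tN_{i-1}^+).
\]
Since $\rho(c_i)\le r$, the vector $g^t(Y_{c_i})$ is a polynomial in $t$ of
degree less than $r$. The nonzero vectors
$Z_i=(1-tN_i^+)\,g^t(Y_{c_i})$, $0\le i<s$, thus have degree at most $r$, and
\[
Z_i=J_iT_iZ_{i-1},\qquad J_i=(1-tN_i^+)(1+tN_i^-).
\]
If $N_i^+=N_i^-$, then $J_i=1$. Otherwise $J_i$ is one factor $1+tN$ with
$N\ne0$ nilpotent, or a product of two such factors with different kernels. In
either case the kernels are those of nonzero matrices among $N_i^\pm$.

By Lemmas \ref{lrigid} and \ref{lnear}, each of the $s-2$ inner windows has an
endpoint with $J_i\ne1$. The total number $p$ of factors is therefore at least
$(s-2)/2$. Move all vectors and factors to $c_0$ by the transfer matrices. By
Lemma \ref{lfar}, consecutive factors then have different kernels. Lemma
\ref{lword} gives $p\le2r+1$, so that $s\le4r+4$. This proves Theorem
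\ref{tchain}.

\medskip

We can now deduce Theorem \ref{t1}, Corollary \ref{c1} and Theorem \ref{t2}
(i). By Proposition \ref{pchain} and Theorem \ref{tchain}, there is a window
$[0,b]$ with a connection $A$ of step $d\le r/2$. By Lemma \ref{lconn} (ii),
the matrix $Q=\sigma^{-d/2}A_0$ maps the line through $(S_-,1)^{\mathsf T}$ to
the line through $(S_+,1)^{\mathsf T}$. In other words $F(S_-,S_+)=0$, where
\[
F(w,w')=\det\bigl(Q\,(w,1)^{\mathsf T},\ (w',1)^{\mathsf T}\bigr).
\]
On the uniform and $q$-linear lattices this is an equation \eqref{ric} over
$\bC$. On the other two, the symmetry of $A$ says that $\iota Q$ is
proportional to $Q^{-1}$. Equivalently, the semilinear involution
$\vartheta F(w,w')=(\iota F)(w',w)$ preserves the line $kF$. One of
$F+\vartheta F$ and $zF+\vartheta(zF)$ is nonzero, so we may assume that
$\vartheta F=F$. The coefficients of $F$ in the basis
\[
ww',\qquad w+w',\qquad\frac{w'-w}{x_+-x_-},\qquad1
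\]
are then rational functions of $x$, and we again obtain \eqref{ric} over
$\bC$. For fixed degrees, \eqref{ric} is a homogeneous linear system with
complex coefficients for the coefficients of the $p_i$. So it has a nonzero
solution over $\C$.

In the corollary it remains to show that (ii) implies (iii). Equation
\eqref{ric} gives a form $F$ as above, with $Q$ defined over $\C(z)$. The
matrix $Q$ is invertible, because otherwise $F$ would factor and $u_+(0)$ would
lie in $\Pl(k)$. Thus $A_0=\sigma^{d/2}Q$ defines a symmetric connection with
$u_+(0)$ invariant. By Lemma \ref{lconn} (v), the heights of the $A_n$,
$n\in\N$, are bounded. Now $P_n$ is an entry of $T_{n,0}$, and
$\sigma^dT_{n,0}=A_nT_{n,0}A_0^{-1}$. The five functions $\sigma^{id}P_n$,
$0\le i\le4$, are therefore linear combinations of the four entries of
$T_{n,0}$, with coefficients of bounded height. Eliminating these entries gives
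the required equations.

\section{An example on the Askey--Wilson lattice}
We prove Theorem \ref{t2} (ii). All indices are again ordinary integers. The
measure is a variant of one found by Magnus \cite{M3}; see also \cite{Z}. Let
$\omega$ be irrational, and let $\mu$ be the probability measure proportional
to
\[
\sum_{j\in\Z}\frac{\delta_{2\cos2\pi j\omega}}{1+4\pi^2j^2}.
\]
The function $\Gamma(t)=\sum_je^{2\pi ijt}/(1+4\pi^2j^2)$ is continuous on
$\R/\Z$ and satisfies $\Gamma''=\Gamma$ away from $0$. For the polynomials
$C_l(x)=z^l+z^{-l}$, $l\in\Z$, we have
\[
\int C_mC_l\,d\mu=\frac{2}{\Gamma(0)}
\bigl(\Gamma(m\omega-l\omega)+\Gamma(m\omega+l\omega)\bigr).
\]

Let $n\ge1$. The points $l\omega$, $|l|<n$, cut $\R/\Z$ into arcs. Let
$a\omega$ and $b\omega$ be the endpoints of the arc containing $n\omega$. A
solution of $f''=f$ on this arc is determined by its boundary values, so
$f(n\omega)=\alpha f(a\omega)+\alpha'f(b\omega)$ with constants $\alpha$,
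$\alpha'$ independent of $f$. This applies to $f(t)=\Gamma(t\pm l\omega)$ for
all $|l|<n$. Consequently
\[
P_n=C_n-\alpha C_a-\alpha'C_b .
\]
This polynomial is annihilated by the operator
\[
\prod_{l=n,a,b}(\sigma-q^l)(\sigma-q^{-l}),
\]
which has order six and constant coefficients.

The function $S(x(z))$ is holomorphic for $|z|>1$. Since the atoms of $\mu$ are
dense in $[-2,2]$, it is unbounded near every point of the unit circle, and has
no meromorphic continuation across it. In particular it is not rational. An
equation \eqref{ric} would therefore express each of $S_+$, $S_-$ as a
fractional linear function of the other over $\C(z)$. For $|q|\ne1$ this would
provide such a continuation. Hence there is no equation \eqref{ric}, and the
theorem is proved.

\medskip

\noindent{\it Remarks.\/}
\begin{enumerate}
\item[1.] The step cannot always be taken to be one. On the lattice $x=z$,
$\sigma z=z+1$, let $\mu$ have masses proportional to $1/j!$ at the points
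$dj$, $j\in\N$. Its orthogonal polynomials are rescaled Charlier polynomials,
so $\mu$ admits equations of order $2d$. We have $(z+d)S(z+d)=1+dS(z)$. Suppose
that \eqref{ric} also holds with step $d'$. Iteration gives two fractional
linear maps sending $S(z)$ to $S(z+dd')$, and they coincide by Lemma
\ref{lconn} (iii). The derivative of the first at $S$ has degree $-d'$ in $z$.
By the chain rule, that of the second has degree divisible by $d$. Thus $d$
divides $d'$, and the bound $r/2$ in Theorem \ref{t1} is sharp.

\item[2.] Our results concern positive measures and difference equations. We do
not treat moment functionals that are only quasi-definite, for which Lemma
\ref{lfold} can fail, nor the differential case. We also leave open the
classification of the degenerate measures that admit equations on the
Askey--Wilson lattice.
\end{enumerate}

\end{document}
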